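\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\real}{\mathbb{R}}
\newcommand{\naturals}{\mathbb{N}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bp}{\mathbf p}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\CF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erf}{erf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reduced Density Matrices in Momentum Space]
{A Momentum-Space Proof of Eigenvalue Bounds for Coulombic Reduced Density Matrices}
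\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma^{(K)}$ be the $K$-particle reduced density matrix of an exponentially
decaying bound state of an $N$-electron atom. For $2\le K\le N-2$, P.~Hearnshaw proved that
$\lambda_n(\Gamma^{(K)})\le Cn^{-\alpha_K}$, where $\alpha_K=1+7/(3L)\le 13/6$ and
$L=\min\{K,N-K\}$. We give a short, elementary proof of this theorem from the
Schr\"odinger equation in momentum space. The same proof gives
$\lambda_n(\Gamma^{(K)})\le Cn^{-\alpha}$ for every $\alpha<8/3$ and every $1\le K\le N-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\psi\in L^2(\real^{3N})$ be a bound state of $N$ electrons in the field of a
nucleus of charge $Z>0$. That is, $\psi$ is a normalized weak solution of
\begin{align}\label{eq:se}
(-\Delta+V)\psi=E\psi,\qquad
V(\bx)=-\sum_{j=1}^N\frac{Z}{|x_j|}+\sum_{1\le j<k\le N}\frac1{|x_j-x_k|},
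\end{align}
where $E\in\real$ and $\bx=(x_1,\dots,x_N)$ with $x_j\in\real^3$. No permutation symmetry
is required of $\psi$.

Given $1\le K\le N-1$, split $\bx=(\check\bx,\hat\bx)$ into $\check\bx=(x_1,\dots,x_K)$
and $\hat\bx=(x_{K+1},\dots,x_N)$. The $K$-\textit{particle reduced density matrix}
$\Gamma^{(K)}$ is the operator on $L^2(\real^{3K})$ with integral kernel
\begin{align*}
\gamma^{(K)}(\check\bx,\check\by)=\int_{\real^{3(N-K)}}
\overline{\psi(\check\bx,\hat\bx)}\,\psi(\check\by,\hat\bx)\,d\hat\bx .
\end{align*}
It is non-negative and has finite trace. Its eigenvalues, repeated according to
multiplicity, are denoted by $\lambda_1(\Gamma^{(K)})\ge\lambda_2(\Gamma^{(K)})\ge\dots$.

As in \cite{sob22_1} and \cite{he24}, we assume that for some $C,\kappa>0$,
\begin{align}\label{eq:decay}
|\psi(\bx)|\le Ce^{-\kappa|\bx|'},\qquad |\bx|'=|x_1|+\dots+|x_N|,
\end{align}
on $\real^{3N}$. This is automatic if $E$ belongs to the discrete spectrum, see
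\cite{simon74}.

The decay of the eigenvalues is well understood for $K=1$. A.V.~Sobolev proved
$\lambda_n(\Gamma^{(1)})\le Cn^{-8/3}$ in \cite{sob22_1} and found asymptotics of this
order in \cite{sob22_2}. These results were later streamlined and extended in \cite{sob25}
and, with S.~Fournais, in \cite{fs26}. The bound carries over to $K=N-1$. The intermediate
values of $K$ were treated by P.~Hearnshaw.

\begin{thm}[{\cite[Theorem 1.2]{he24}}]\label{thm:he}
Suppose $\psi$ satisfies \eqref{eq:se} and \eqref{eq:decay}, and let $2\le K\le N-2$. Put
$L=\min\{K,N-K\}$ and $\alpha_K=1+7/(3L)$. Then $\lambda_n(\Gamma^{(K)})\le Cn^{-\alpha_K}$
for all $n\ge1$, with $C$ independent of $n$.
\end{thm}

The proof in \cite{he24} removes a Jastrow factor from $\psi$ and derives pointwise bounds
for the derivatives of what remains, building on \cite{fhos05} and \cite{fs21}. It converts
these into Besov--Nikol'skii estimates, and then applies the theory of integral operators
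and Schatten class multipliers of \cite{bs77}. We use none of these ingredients, and we
obtain the following stronger statement.

\begin{thm}\label{thm:main}
Suppose $\psi$ satisfies \eqref{eq:se} and \eqref{eq:decay}, and let $1\le K\le N-1$. For
every $\alpha<8/3$ there is a constant $C$ such that
\begin{align}\label{eq:main}
\lambda_n(\Gamma^{(K)})\le Cn^{-\alpha},\qquad n\ge1.
\end{align}
\end{thm}

\begin{rem}
\begin{enumerate}
\item If $L\ge2$ then $\alpha_K\le13/6<8/3$. Hence Theorem~\ref{thm:he} is the case
$\alpha=\alpha_K$ of Theorem~\ref{thm:main}.
\item Permuting the variables of $\psi$ preserves \eqref{eq:se} and \eqref{eq:decay}. So
\eqref{eq:main} holds for any choice of the $K$ particles and, by Weyl's inequality, for
the sum over all choices. Molecules are covered too: moving a nucleus away from the origin
only puts a factor of modulus one into the integrand in \eqref{eq:coulomb}.
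\item In \cite[Remark 1.3(3)]{he24} it is suggested that $\alpha_K$ is not optimal, and
argued heuristically that $8/3$ cannot be exceeded. Theorem~\ref{thm:main} confirms the
first point. We prove no lower bounds, and we do not reach $\alpha=8/3$. In particular, for
$K=1$ and $K=N-1$ Sobolev's bound is sharper than \eqref{eq:main}.
\end{enumerate}
\end{rem}

The proof has three steps. By \eqref{eq:decay}, the Fourier transform of $\psi$ is
holomorphic in a tube around $\real^{3N}$. In Section~\ref{sec:fourier} we cover the real
space by complex boxes, indexed by $\bn\in\integers^{3N}$, and turn \eqref{eq:se} into a
convolution inequality for the suprema $c(\bn)$ of the transform over these boxes. In
Section~\ref{sec:sum} we iterate this inequality to get $\sum c(\bn)^q<\infty$ for $q>3/4$.
The threshold has a simple origin. The Coulomb potential and the inverse Laplacian each
supply two powers of decay, and each Coulomb term shifts the momentum only along a
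three-dimensional subspace, so we need $4q>3$. Finally, in Sections~\ref{sec:rank} and
\ref{sec:proof}, Taylor expansion in each box writes the transform as a sum of product
functions with $q$-summable norms. This controls the singular values for all $K$ at once.

Several of the ideas are borrowed. The factorization \eqref{eq:factor} below is that of
\cite{sob22_1} and \cite{he24}. Estimating $N$-body eigenfunctions by iteration in momentum
space goes back to T.~Kato \cite{kato57} and B.~Simon \cite{simon74}, and the use of complex
momenta to encode exponential decay appears in \cite{oc73} and \cite{simon74}. The closest
precedent for Section~\ref{sec:sum} is the work of H.~Yserentant \cite{ys25}, who proves
weighted $L^1$ bounds for the Fourier transform of $\psi$ by a Neumann series at high
frequencies; see also P.~Ming and H.~Yu \cite{my26}. We run such a series for local suprema
and with an exponent below one. Piecewise polynomial approximation of kernels is a classical
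way to estimate singular values, see \cite{bs77}.

\medskip\noindent
\textbf{Notation.} For real vectors, $|\cdot|$ is the Euclidean norm, $|\cdot|_\infty$ is
the maximum of the absolute values of the scalar coordinates, and
$\jb{\,\cdot\,}=1+|\cdot|_\infty$. The dot product on $\complex^{3N}$ is bilinear. For
$\bm\in\integers^{3N}$ we write $\bm=(m_1,\dots,m_N)$ with $m_j\in\integers^3$. The
indicator function of a set $X$ is $\ind_X$, and the singular values of a compact operator
$T$ are $s_n(T)=\lambda_n(T^*T)^{1/2}$. Constants may depend on $\psi$, on the parameters in
\eqref{eq:se} and \eqref{eq:decay}, and on the exponents, but not on the running variables.

\subsection{Proof of Theorem \ref{thm:main}}
Let $\Psi^{(K)}:L^2(\real^{3K})\to L^2(\real^{3(N-K)})$ be the Hilbert--Schmidt operator
\begin{align*}
(\Psi^{(K)}u)(\hat\bx)=\int_{\real^{3K}}\psi(\check\bx,\hat\bx)u(\check\bx)\,d\check\bx .
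\end{align*}
Comparing kernels, we see that
\begin{align}\label{eq:factor}
\Gamma^{(K)}=(\Psi^{(K)})^*\Psi^{(K)},\qquad\text{so}\qquad
\lambda_n(\Gamma^{(K)})=s_n(\Psi^{(K)})^2 .
\end{align}
The remaining sections establish the following estimate.

\begin{prop}\label{prop:psi}
Let $1\le K\le N-1$ and $3/4<q<1$. Then $s_n(\Psi^{(K)})\le Cn^{-1/q}$ for all $n\ge1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $\alpha<8/3$, pick $q\in(3/4,1)$ with $2/q\ge\alpha$, and combine \eqref{eq:factor}
with Proposition~\ref{prop:psi}.
\end{proof}

\section{The Fourier transform of $\psi$}\label{sec:fourier}

We put $\delta=\kappa/4$ and scale the Fourier transform as follows:
\begin{align*}
(\CF u)(\bz)=\int_{\real^{3N}}e^{-i\delta\,\bz\cdot\bx}u(\bx)\,d\bx .
\end{align*}
In the tube $\Omega=\{\bz\in\complex^{3N}:|\im\bz|_\infty<2\}$ we have
$|e^{-i\delta\,\bz\cdot\bx}|\le e^{(\sqrt3/2)\kappa|\bx|'}$. Moreover,
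$(1+|V|)e^{-\varepsilon|\bx|'}$ is integrable for each $\varepsilon>0$. Since $\sqrt3/2<1$,
it follows from \eqref{eq:decay} that $\CF\psi$ and $\CF(V\psi)$ are bounded holomorphic
functions on $\Omega$. Transforming \eqref{eq:se} gives
\begin{align}\label{eq:momentum}
\delta^2(\bz\cdot\bz)\,\CF\psi(\bz)=E\,\CF\psi(\bz)-\CF(V\psi)(\bz)
\end{align}
for real $\bz$, and hence on all of $\Omega$ by analytic continuation. For
$\bn\in\integers^{3N}$ define
\begin{align}\label{eq:c}
D_{\bn}=\{\bz:|\re\bz-\bn|_\infty\le1,\ |\im\bz|_\infty\le1\}\subset\Omega,\qquad
c(\bn)=\sup_{D_{\bn}}|\CF\psi| .
\end{align}

Each term of $V$ is a constant multiple of $|A^T\bx|^{-1}$, where $A^T\bx=x_j$ or
$A^T\bx=x_j-x_k$. Here $A:\real^3\to\real^{3N}$ is the linear map which places $\xi$ in the
$j$-th slot, $-\xi$ in the $k$-th slot in the second case, and zero in all other slots. Note
that $|A\xi|_\infty=|\xi|_\infty$. For each of these finitely many maps let
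\begin{align*}
\Lambda_A=\{\bm\in\integers^{3N}:|\bm-A\xi|_\infty\le2\text{ for some }\xi\in\real^3\},
\end{align*}
and put $\Lambda=\bigcup_A\Lambda_A$. Clearly $0\in\Lambda$ and $\Lambda=-\Lambda$. This set
is three-dimensional, in the sense that
\begin{align}\label{eq:thin}
M_s:=\sup_{\bn\in\integers^{3N}}\sum_{\bm\in\Lambda}\jb{\bn-\bm}^{-s}<\infty
\qquad\text{for all }s>3 .
\end{align}
Indeed, $|\bm-A\xi|_\infty\le2$ implies $|m_j-\xi|_\infty\le2$, and so
$|\bm-Am_j|_\infty\le4$. Thus at most $9^{3N}$ points of $\Lambda_A$ share a given value of
$m_j$. Since $\jb{\bn-\bm}\ge\jb{n_j-m_j}$, the sum over $\Lambda_A$ is at most
$9^{3N}\sum_{m\in\integers^3}\jb{m}^{-s}$.

\begin{lem}\label{lem:ineq}
There is a constant $B$ such that, for all $\bn\in\integers^{3N}$,
\begin{align}\label{eq:ineq}
c(\bn)\le B\jb{\bn}^{-2}\quad\text{and}\quad
c(\bn)\le B\jb{\bn}^{-2}\sum_{\bm\in\Lambda}\jb{\bm}^{-2}c(\bn-\bm).
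\end{align}
\end{lem}

\begin{proof}
Let $\bz\in D_{\bn}$. We have $|\bz\cdot\bz|\ge|\re\bz|^2-3N$ and $\jb{\bn}\le2+|\re\bz|$,
so $\jb{\bn}^2\le C(1+|\bz\cdot\bz|)$. By \eqref{eq:momentum},
\begin{align}\label{eq:gain}
\jb{\bn}^2|\CF\psi(\bz)|\le C\big(|\CF\psi(\bz)|+|\CF(V\psi)(\bz)|\big).
\end{align}
The right-hand side is bounded on $\Omega$, which gives the first inequality.

For the second, recall the Fourier representation of the Coulomb potential of a Gaussian
charge: for $0\ne y\in\real^3$ and $\varepsilon>0$,
\begin{align}\label{eq:coulomb}
\frac{\delta}{2\pi^2}\int_{\real^3}
\frac{e^{i\delta\,\xi\cdot y-\varepsilon|\xi|^2}}{|\xi|^2}\,d\xi
=\frac1{|y|}\erf\Big(\frac{\delta|y|}{2\sqrt\varepsilon}\Big).
\end{align}
The right-hand side increases to $1/|y|$ as $\varepsilon\downarrow0$. Put $y=A^T\bx$,
multiply by $e^{-i\delta\,\bz\cdot\bx}\psi(\bx)$ and integrate in $\bx$. Fubini's theorem,
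followed by dominated convergence as $\varepsilon\downarrow0$, gives
\begin{align*}
\big|\CF\big(|A^T\bx|^{-1}\psi\big)(\bz)\big|
\le\frac{\delta}{2\pi^2}\int_{\real^3}|\CF\psi(\bz-A\xi)|\,\frac{d\xi}{|\xi|^2}.
\end{align*}
For each $\xi$ there is a lattice point $\bm$ with
$|\bm-(\bn-\re\bz+A\xi)|_\infty\le1$. It satisfies $\bz-A\xi\in D_{\bn-\bm}$ and
$|\bm-A\xi|_\infty\le2$. Therefore the last integral is at most
\begin{align*}
\sum_{\bm\in\Lambda_A}c(\bn-\bm)\int_{|\bm-A\xi|_\infty\le2}\frac{d\xi}{|\xi|^2}
\le C\sum_{\bm\in\Lambda_A}\jb{\bm}^{-2}c(\bn-\bm).
\end{align*}
Here we used that the domain of integration lies in the cube $|\xi-m_j|_\infty\le2$, that
$|\xi|\ge|\bm|_\infty-2$ on this domain, and that $|\xi|^{-2}$ is locally integrable. Now sum
over $A$ and substitute into \eqref{eq:gain}. The remaining term
$|\CF\psi(\bz)|\le c(\bn)$ is absorbed in the summand with $\bm=0$.
\end{proof}

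\section{Summability}\label{sec:sum}

From here on, the Schr\"odinger equation enters only through \eqref{eq:ineq}.

\begin{lem}\label{lem:sum}
If $3/4<q<1$, then $\sum_{\bn\in\integers^{3N}}c(\bn)^q<\infty$.
\end{lem}

\begin{proof}
Define non-negative functions on $\integers^{3N}$ by $u=c^q$, $w=\jb{\,\cdot\,}^{-2q}$ and
$v=B^qw\ind_\Lambda$. Raise \eqref{eq:ineq} to the power $q$ and use
$(\sum a_i)^q\le\sum a_i^q$ for $a_i\ge0$. This gives
\begin{align}\label{eq:u}
u\le B^qw,\qquad u\le w\cdot(v*u),
\end{align}
where $*$ is convolution on $\integers^{3N}$.

Let $X=\{\bn:\jb{\bn}>R\}$ and $w_R=w\ind_X$. As $q>3/4$, we can choose $t$ with
$3/2<t<2q$. By the Cauchy--Schwarz inequality and \eqref{eq:thin},
\begin{align*}
(v*w_R)(\bn)\le B^qR^{t-2q}\sum_{\bm\in\Lambda}\jb{\bm}^{-t}\jb{\bn-\bm}^{-t}
\le B^qR^{t-2q}M_{2t}.
\end{align*}
Fix $R$ so large that $v*w_R\le1/2$ everywhere. For $h\ge0$ put $Ph=w_R\cdot(v*h)$. The map
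$P$ is additive, positively homogeneous and order preserving, and it satisfies
\begin{align}\label{eq:contraction}
Pw_R\le\frac12w_R,\qquad
\sum_{\bn}(Ph)(\bn)=\sum_{\bn}h(\bn)\,(v*w_R)(\bn)\le\frac12\sum_{\bn}h(\bn).
\end{align}
The equality holds because $v$ is even.

Write $u=f+g$ with $g=u\ind_X$, so that $f$ has finite support. By \eqref{eq:u} we have
$g\le Pf+Pg$, and by induction
\begin{align*}
g\le Pf+P^2f+\dots+P^Jf+P^Jg,\qquad J\ge1 .
\end{align*}
Since $g\le B^qw_R$, the first bound in \eqref{eq:contraction} gives
$P^Jg\le2^{-J}B^qw_R$, which tends to zero pointwise. Hence $g\le\sum_{j\ge1}P^jf$. The
second bound in \eqref{eq:contraction} now yields
$\sum_{\bn}g(\bn)\le\sum_{\bn}f(\bn)<\infty$.
\end{proof}

\section{Sums of rank one operators}\label{sec:rank}

We need two textbook facts about singular values, see \cite[Chapter 11]{bs87}. First,
$s_{2n}(F+G)\le s_n(G)$ if $G$ is compact and $F$ has rank at most $n$. Second,
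$\norm{G}_1=\sum_ns_n(G)$ is a complete norm on the trace class. They imply the following
well-known lemma.

\begin{lem}\label{lem:rank}
Let $0<q<1$, and let $T_j$ be a countable family of operators of rank at most one between
two Hilbert spaces, with $S=\sum_j\norm{T_j}^q<\infty$. Then $T=\sum_jT_j$ satisfies
$s_n(T)\le(3S/n)^{1/q}$ for all $n\ge1$.
\end{lem}

\begin{proof}
The numbers $t_j=\norm{T_j}=\norm{T_j}_1$ satisfy $\sum_jt_j\le S^{1/q}$. So the series
converges absolutely in trace norm, and $s_1(T)\le S^{1/q}$. Enumerate the terms so that
$t_1\ge t_2\ge\dots$, discarding zero terms if infinitely many are non-zero. Then
$t_n\le(S/n)^{1/q}$. With $G=\sum_{j>n}T_j$ we get
\begin{align*}
s_{2n+1}(T)\le s_{2n}(T)\le s_n(G)\le\frac{\norm{G}_1}{n}\le\frac1n\sum_{j>n}t_j
\le\frac{t_n^{1-q}S}{n}\le\Big(\frac Sn\Big)^{1/q}.
\end{align*}
The claim follows since $2n+1\le3n$.
\end{proof}

\section{Proof of Proposition \ref{prop:psi}}\label{sec:proof}

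Split $\bp\in\real^{3N}$ as $(\check\bp,\hat\bp)$, in the same way as $\bx$. Let
$T:L^2(\real^{3K})\to L^2(\real^{3(N-K)})$ be the integral operator with kernel
$\CF\psi(\check\bp,\hat\bp)$. Then $T=\CF_2\Psi^{(K)}\CF_1$, where $\CF_1$ and $\CF_2$ are
the analogues of $\CF$ in $3K$ and $3(N-K)$ variables. By Plancherel's theorem these are
non-zero multiples of unitary operators. It is therefore enough to prove that
$s_n(T)\le Cn^{-1/q}$.

The cubes $Q_{\bn}=\bn+[-1/2,1/2)^{3N}$, $\bn\in\integers^{3N}$, partition $\real^{3N}$. The
box $D_{\bn}$ in \eqref{eq:c} contains the closed polydisc with centre $\bn$ and all radii
equal to one. By Cauchy's estimates, the Taylor coefficients $a_{\bn,\beta}$ of $\CF\psi$ at
$\bn$ satisfy $|a_{\bn,\beta}|\le c(\bn)$, and for every $\bp\in\real^{3N}$,
\begin{align}\label{eq:taylor}
\CF\psi(\bp)=\sum_{\bn\in\integers^{3N}}\ \sum_{\beta\in\naturals_0^{3N}}
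a_{\bn,\beta}\,(\bp-\bn)^\beta\,\ind_{Q_{\bn}}(\bp).
\end{align}
Each term is a function of $\check\bp$ times a function of $\hat\bp$. It is therefore the
kernel of an operator $T_{\bn,\beta}$ of rank at most one. The norm of this operator equals
the $L^2$ norm of the term, which is at most $2^{-|\beta|}c(\bn)$, where
$|\beta|=\beta_1+\dots+\beta_{3N}$. By Lemma~\ref{lem:sum},
\begin{align*}
\sum_{\bn,\beta}\norm{T_{\bn,\beta}}^q\le(1-2^{-q})^{-3N}\sum_{\bn}c(\bn)^q<\infty .
\end{align*}
In particular \eqref{eq:taylor} converges absolutely in $L^2(\real^{3N})$, so
$T=\sum_{\bn,\beta}T_{\bn,\beta}$. Lemma~\ref{lem:rank} gives $s_n(T)\le Cn^{-1/q}$, as
required. \qed

\end{document}
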